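\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\title{Nash Equilibria for \texorpdfstring{$\omega$}{ω}-Automatic Preference Relations: An Elementary Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Nash Equilibria for $\omega$-Automatic Preference Relations}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{Games on graphs, Nash equilibria, automatic relations, Dickson's lemma}

\nolinenumbers
\hideLIPIcs

\newtheorem*{problems*}{Problems}

\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Players}{\mathcal{P}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\pspace}{$\mathsf{PSPACE}$}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\desc}[1]{\searrow_{#1}}

\begin{document}

\maketitle

\begin{abstract}
Bruyère, Grandmont, and Raskin showed how to decide whether a turn-based game on a finite graph has a Nash equilibrium (NE), with or without constraints on its outcome, when each player compares plays by means of a deterministic parity automaton. Their proof uses a three-player game with imperfect information. A later proof with Filiot, which gives \pspace{}-completeness, uses alternating parity automata. We give a short proof that needs neither theory. We rank the histories of an arbitrary NE by ordinals and apply Dickson's lemma to fold it into a periodic one, which can be guessed step by step in polynomial space. This proves that both problems are \pspace{}-complete, for any number of players and priorities, and that finite memory suffices. The argument uses no determinacy theorem, no determinization or complementation of nondeterministic automata, and no removal of alternation.
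\end{abstract}

\section{Introduction}
\label{section:intro}

In a \emph{non-zero-sum game on a graph}, several players with their own interests build an infinite path together. A \emph{Nash equilibrium} (NE) is a choice of strategies from which none of them gains by departing alone. The interests of a player are usually described by a reward function, and each kind of reward function comes with its own algorithms.

Bruyère, Grandmont, and Raskin~\cite{BGR25} treat many of these settings at once by giving each player an \emph{$\omega$-automatic preference relation}: a deterministic parity automaton reads two paths in parallel and accepts if the second is the better one. Such a game may have no NE. The main theorem of~\cite{BGR25} says that the existence of an NE is decidable, in exponential time for a fixed number of players, and that it is \pspace{}-hard. The theorem also has a version with constraints on the outcome.

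The difficulty is that a deviation is judged against the entire outcome, including the part that lies after the deviation and is never played. One outcome must therefore withstand infinitely many deviations that unfold alongside it. The known proofs pass this difficulty to a general theory, either of imperfect information or of alternating automata. We show that it can be handled directly, by cutting an NE at two suitable moments and repeating the part in between.

\subparagraph*{Contributions.}
We reprove this theorem, its constrained version, and the sufficiency of finite memory, with the optimal \pspace{} bound of~\cite{BFGR26} (\cref{theorem:main}). The complexity classification is not new. The contribution is the proof.

Its core is one observation, used twice (\cref{theorem:periodic}). The histories that a deviating player can produce against an NE carry ordinal ranks, and it is safe to treat a history like a similar history of no larger rank. Applied to histories of the same length, this leaves polynomially many histories to consider at each moment. Applied to two moments given by Dickson's lemma, it closes the NE into a loop. The loop can then be guessed and checked on the fly.

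Apart from the definition of ordinal rank, the upper bound relies only on Savitch's theorem. The three-line proof of Dickson's lemma is included. Constraints need no separate analysis, because a constraint is just a player who owns no vertex. The lower bounds come from a single reduction. We do not revisit the other results of~\cite{BGR25}, which concern checking a given profile or outcome, properties of relations, and games specified by preorders.

\subparagraph*{Related work.}
The proof in~\cite{BGR25} builds a game between two Provers and a Challenger, in which one Prover is partially informed. It encodes the objective as a Rabin condition, merges the Provers, eliminates the imperfect information, and solves the resulting parity game. The algorithm is doubly exponential in the number of players.

The closest work, and the simplest earlier proof that we know, is by Bruyère, Filiot, Grandmont, and Raskin~\cite{BFGR26}; its method is reused in~\cite{BGMR26}. They describe the NE outcomes through the values of zero-sum games and recognize them by an alternating parity automaton of polynomial size. The \pspace{} bound then rests on the emptiness test for such automata, which is a substantial result. Its standard proofs first apply positional determinacy of parity games on infinite graphs. They then either complement a nondeterministic automaton~\cite[Section~9.4]{Wilke16}, or translate the automaton into an alternating B\"uchi one~\cite{DJL19} and apply the breakpoint construction~\cite{MH84}. \Cref{section:NE-existence} replaces this whole chain, including the values and the automaton. The approach of~\cite{BFGR26} does give more: it represents the set of all NE outcomes, whereas we find one of them.

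Our ingredients are classical. Following a fixed outcome and punishing the first player who leaves it is the usual way to build NEs (see, e.g.,~\cite{GU08}), and the information that we record about a history also appears in the vertices of the three-player game of~\cite{BGR25}. Our ranks are the signatures of Streett and Emerson~\cite{SE89}, and selecting a history of least signature is the standard way to make a strategy positional~\cite{EJ91}. Folding an ordinal-annotated structure along a well-quasi-order is the idea of Kozen's finite model theorem for the $\mu$-calculus~\cite{Kozen88}. The summaries in our algorithm go back to B\"uchi~\cite{Buchi62}; they are used for polynomial-space algorithms in~\cite{SVW87} and with priorities in~\cite{FL12}. The saving comes from ranking the NE itself, so that the same ranks give both positionality and periodicity. Our hardness proof is a condensed form of the one in~\cite{BGR25}.

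\section{Preliminaries}
\label{section:preliminaries}

We recall the model of~\cite{BGR25} and state the facts that we use.

\subparagraph*{Automatic Relations.}
A \emph{deterministic parity automaton} (DPA) $\aut{A} = (Q,q^0,\delta,\alpha)$ has a finite set $Q$ of states, an initial state $q^0$, a total transition function $\delta$, and a priority function $\alpha : Q \to \{0,\dots,d\}$. It accepts an infinite word if the $\limsup$ of the priorities along its run is even. Its size is $|\aut{A}| = |Q|$. By renumbering the priorities, we always assume that $d \leq |Q|$. A deterministic B\"uchi automaton (DBA) is a DPA with priorities $1$ and $2$, the states of priority~$2$ being called accepting. A relation on $\Sigma^\omega$ is \emph{$\omega$-automatic} if its pairs, seen as words over $\Sigma \times \Sigma$, form the language of a DPA.

\subparagraph*{Games with Preference Relations.}
A \emph{game} $\game$ consists of a finite directed graph $(V,E)$ in which every vertex has a successor, a finite set $\Players$ of players, a partition $(V_i)_{i \in \Players}$ of $V$, and a \emph{preference relation} $\prec_i$ on $V^\omega$ for each player~$i$. Player~$i$ \emph{owns} the vertices of $V_i$, and we allow $V_i = \varnothing$. The relation $\prec_i$ is given by a DPA $\aut{A}_i = (Q_i,q_i^0,\delta_i,\alpha_i)$ with priorities in $\{0,\dots,d_i\}$. We read $x \prec_i y$ as ``player~$i$ prefers $y$ to $x$'', but we assume nothing about $\prec_i$, not even irreflexivity.

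A \emph{play} is an infinite path of the graph and a \emph{history} is a nonempty finite one. A \emph{lasso} is a play $\pi = hg^\omega$, and $|\pi|$ is the least possible length of $hg$. A \emph{strategy} $\sigma_i$ of player~$i$ assigns to each history ending in $V_i$ a successor of its last vertex. It is \emph{finite-memory} if it is computed by a Mealy machine, i.e., a finite automaton that reads the history and outputs the move. For a \emph{profile} $\sigma = (\sigma_i)_{i \in \Players}$, we write $\sigma(h)$ for the move chosen after $h$ by the owner of its last vertex. The \emph{outcome} of $\sigma$ from $v_0$ is the play from $v_0$ in which all moves follow $\sigma$. A play or history is \emph{consistent with $\sigma_{-i}$} if all its moves from vertices outside $V_i$ follow $\sigma$.

\subparagraph*{Well-Orders.}
If a relation $\rhd$ has no infinite chain $z_0 \rhd z_1 \rhd \cdots$, then the equation $r(z) = \sup\{r(z')+1 \mid z \rhd z'\}$ defines an ordinal $r(z)$ for each $z$. Tuples of ordinals of a fixed length are well-ordered lexicographically. We use Dickson's lemma~\cite{Dickson13} in the following form.

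\begin{lemma}\label{lem:dickson}
Let $K \subseteq \mathbb{N}$ be infinite, and let $(\mu_k)_{k \in K}$ be maps from a finite set $S$ to a well-ordered set. There exist $m < n$ in $K$ such that $\mu_m(s) \leq \mu_n(s)$ for all $s \in S$.
\end{lemma}

\begin{proof}
Fix $s \in S$. Pick an index $k \in K$ that minimizes $\mu_k(s)$, then one that minimizes it among the later indices, and so on. Along these indices, $\mu_k(s)$ never decreases. Replace $K$ by this infinite subset and repeat with each of the other elements of $S$.
\end{proof}

\subparagraph*{Complexity.}
We cite two results. For the upper bound, nondeterministic polynomial space equals \pspace{}~\cite{Savitch70}. For the lower bound, it is \pspace{}-hard to decide whether a nondeterministic B\"uchi automaton rejects some word~\cite{SVW87}.

\section{Decision Problems about Nash Equilibria}
\label{section:problems}

We now define the two problems and state the theorem.

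\subparagraph*{Studied Problems.}
Let $\sigma$ be a profile with outcome $\rho$ from $v_0$. The plays that player~$i$ can obtain by choosing his own strategy, while the others keep theirs, are exactly the plays from $v_0$ consistent with $\sigma_{-i}$. Thus $\sigma$ is a \emph{Nash equilibrium} from $v_0$ when
\begin{equation}\label{eq:NE}
\rho \not\prec_i y \quad \text{for every player $i$ and every play $y$ from $v_0$ consistent with $\sigma_{-i}$.}
\end{equation}
This includes the case $y = \rho$.

\begin{example}[from~\cite{BGR25}]\label{ex:no-NE}
For a finite or infinite word $x$ over $\{0,1\}$, let $\ell(x)$ be the position of its first $1$, counting from one, and let $\ell(x) = 0$ if there is none. Take a single player, the edges $(0,0)$, $(0,1)$, $(1,1)$, and the relation $x \prec y \Leftrightarrow \ell(x) < \ell(y)$. There is no NE from vertex~$0$, because $\ell$ is unbounded on the plays from this vertex.
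\lipicsEnd
\end{example}

\begin{problems*}
Let a game $\game$ and a vertex $v_0$ be given.
\begin{itemize}
\item The \emph{NE existence problem} asks whether $\game$ has an NE from $v_0$.
\item In the \emph{constrained NE existence problem}, the input also contains lassos $(\pi_i)_{i \in \Players}$, and the outcome $\rho$ of the NE must satisfy $\pi_i \prec_i \rho$ for all $i$.
\end{itemize}
\end{problems*}

\subparagraph*{Main Result.}
Put $N = 2|V| \sum_i |\aut{A}_i|$ for the first problem and $N = 2|V| \sum_i |\aut{A}_i|(1+|\pi_i|)$ for the second. The numbers of players and of priorities are part of the input.

\begin{theorem}\label{theorem:main}
The NE existence problem and the constrained NE existence problem are \pspace{}-complete, and they can be solved in time $2^{\bigO{N^3}}$. Every positive instance has a solution whose strategies are computed by Mealy machines with $2^{\bigO{N^3}}$ states. Hardness already holds for one player whose relation is a strict partial order accepted by a DBA.
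\end{theorem}

This implies all the bounds stated for these two problems in~\cite[Section~3]{BGR25}. There, the time is exponential in $|V|$, $\prod_i |\aut{A}_i|$, and $\sum_i d_i$. With constraints, it is also exponential in $\prod_i |\pi_i|$, and doubly exponential in $\sum_i d_i$. Our parameter $N$ is polynomial in these quantities.\footnote{We may assume that $|\Players| \leq \sum_i d_i$: if $d_i = 0$, then $\prec_i$ contains all pairs and there is no NE.} The upper bounds are proved in \cref{section:NE-existence} and the hardness in \cref{app:hardness}.

\section{NE Existence and Constrained NE Existence Problems}
\label{section:NE-existence}

We first treat the problem without constraints, and add them at the end of the section. Until then, all plays and histories start at $v_0$.

The idea is to look for an NE that runs on a clock. At each tick, one \emph{instruction} gives the next edge of the outcome and says how to answer a deviation that is under way. The answer depends only on a small amount of information about the history, its \emph{type}. We show that the instructions can be chosen ultimately periodic. For this, it is not enough to find two moments at which the same types occur. A deviation might see a high even priority between these moments and return to its type, and repeating the segment would make it profitable. Ranks will give us two moments for which this cannot happen.

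\subparagraph*{Types.}
A \emph{type} is a tuple $s = (i,u,q,b)$ with $i \in \Players$, $u \in V$, $q \in Q_i$, and $b \in \{0,1\}$. Its \emph{priority} is $\alpha(s) = \alpha_i(q)$. The set $S$ of types has $N$ elements, and the priorities are at most $d = \max_i d_i < N$.

Relative to a play $\rho$, the \emph{$i$-type} of a history $h = u_0 \dots u_k$ is $\tp_i(h) = (i,u_k,q,b)$, where $q$ is the state of $\aut{A}_i$ after reading $(\rho_0,u_0) \dots (\rho_k,u_k)$, and $b = 1$ if and only if $h$ is a prefix of $\rho$. The types $\tp_i(v_0)$ do not depend on $\rho$ and are called \emph{initial}. Types can be updated one step at a time: $\tp_i(hu') = \tp_i(h) \cdot (\rho_{k+1},u')$, where
\[
(i,u,q,b) \cdot (v',u') = \big(i,\, u',\, \delta_i(q,(v',u')),\, b'\big),
\qquad b' = 1 \Leftrightarrow (b = 1 \text{ and } u' = v').
\]

\subparagraph*{Plans.}
An \emph{instruction} is a triple $a = (v,v',f)$, where $(v,v') \in E$ and $f$ maps each type $(i,u,q,b)$ to a successor of $u$. For a type $s = (i,u,q,b)$, we write $s \step{a} s \cdot (v',u')$ in the following three cases:
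\begin{enumerate}
\item $u \in V_i$ and $(u,u') \in E$ (player~$i$ moves as he likes);
\item $u \notin V_i$, $b = 1$, and $u' = v'$ (the others follow the outcome);
\item $u \notin V_i$, $b = 0$, and $u' = f(s)$ (the others answer a deviation).
\end{enumerate}
A \emph{plan} is an infinite sequence of instructions of the form $a_k = (\rho_k,\rho_{k+1},f_k)$, $k \geq 0$, where $\rho$ is a play. A \emph{thread} of the plan is a sequence $s_0 \step{a_0} s_1 \step{a_1} \cdots$ in which $s_0$ is initial. The plan is \emph{stable} if $\limsup_k \alpha(s_k)$ is odd for every thread. It is \emph{periodic} if it equals $\beta\gamma^\omega$ for some nonempty finite words $\beta,\gamma$ of instructions.

\begin{theorem}\label{theorem:periodic}
There is an NE from $v_0$ if and only if there is a stable periodic plan. Moreover, a stable plan $\beta\gamma^\omega$ yields an NE whose strategies are computed by Mealy machines with $|\beta\gamma| \cdot 2^{\bigO{N \log N}}$ states.
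\end{theorem}

\begin{proof}[Proof of \cref{theorem:periodic}, from a plan to an NE]
Let $(\rho_k,\rho_{k+1},f_k)_{k \geq 0}$ be a stable plan. We define a profile $\sigma$ on a history $h = u_0 \dots u_k$ as follows. If $h$ is a prefix of $\rho$, then $\sigma(h) = \rho_{k+1}$. Otherwise $\sigma(h) = f_k(\tp_j(h))$, where $j$ is the player who made the first move of $h$ that leaves $\rho$. The outcome of $\sigma$ is $\rho$.

Let $y$ be a play consistent with $\sigma_{-i}$. If $y$ leaves $\rho$, it does so by a move of player~$i$. Hence the $i$-types of the prefixes of $y$ form a thread. This thread carries the run of $\aut{A}_i$ on $(\rho,y)$, so stability gives $\rho \not\prec_i y$. By~\eqref{eq:NE}, $\sigma$ is an NE.

If the plan is $\beta\gamma^\omega$, a machine computes $\sigma$ by storing the current position in $\beta\gamma$, the types $\tp_i(h)$ for all $i \in \Players$, and the player who left $\rho$, if any. The bound follows since $|\Players| \leq N$.
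\end{proof}

\begin{proof}[Proof of \cref{theorem:periodic}, from an NE to a plan]
Let $\sigma$ be an NE with outcome $\rho$. Consider the forest whose nodes are the pairs $z = (i,h)$, where $h$ is a history consistent with $\sigma_{-i}$. The children of $z$ are the nodes of the form $(i,hu')$. If $h = u_0 \dots u_k$, then $z$ has depth $k$, type $\tp_i(h)$ relative to $\rho$, and priority $\alpha(z) = \alpha(\tp_i(h))$. By~\eqref{eq:NE}, the $\limsup$ of the priorities is odd on every infinite branch.

\medskip\noindent\emph{Step 1: ranks.}
In this proof, $p$ ranges over the even numbers in $\{0,\dots,d\}$. Write $z \rhd_p z'$ if $z'$ is a proper descendant of $z$ and the largest priority on the path from $z$ (included) to $z'$ (excluded) is $p$. An infinite $\rhd_p$-chain would lie on a branch with $\limsup$ equal to $p$, so there is none. We can therefore define the ordinals
\[
r_p(z) = \sup\{r_p(z')+1 \mid z \rhd_p z'\}.
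\]
The \emph{rank} $r(z)$ is the tuple of all $r_p(z)$, listed by decreasing $p$. For a rank $\lambda$, let $\lambda|_p$ be its initial part, up to and including the component of index $p$. All tuples are compared lexicographically. For a priority $c$, we write $\lambda \desc{c} \lambda'$ if
\[
\lambda|_p \geq \lambda'|_p \text{ for all even } p \geq c, \text{ with strict inequality if } p = c.
\]
Lowering a tuple cannot raise any of its initial parts. Hence
\begin{equation}\label{eq:monotone}
\lambda \desc{c} \lambda' \text{ and } \lambda' \geq \lambda'' \quad\Longrightarrow\quad \lambda \desc{c} \lambda''.
\end{equation}
Let $z'$ be a child of $z$ and let $p \geq \alpha(z)$. Then $z' \rhd_p z''$ implies $z \rhd_p z''$, so $r_p(z) \geq r_p(z')$. If $p = \alpha(z)$, then $z \rhd_p z'$, so $r_p(z) > r_p(z')$. It follows that
\begin{equation}\label{eq:child}
r(z) \desc{\alpha(z)} r(z') \quad \text{for every child $z'$ of $z$.}
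\end{equation}

\medskip\noindent\emph{Step 2: one node for each depth and type.}
Let $\mu_k(s)$ be the least rank of a node of depth $k$ and type $s$. Choose such a node $(i,h)$ of least rank and set $f_k(s) = \sigma(h)$. If there is no node of depth $k$ and type $s$, let $\mu_k(s) = \infty$, a value above all ranks, and let $f_k(s)$ be any successor of the vertex of $s$. Put $a_k = (\rho_k,\rho_{k+1},f_k)$.

Suppose that $\mu_k(s) \neq \infty$ and $s \step{a_k} t$, with $t = s \cdot (\rho_{k+1},u')$. Let $(i,h)$ be the node chosen for $k$ and $s$. Then $hu'$ is consistent with $\sigma_{-i}$. Indeed, in case~1 the move belongs to player~$i$. In case~2 we have $h = \rho_0 \dots \rho_k$, so $u' = \rho_{k+1} = \sigma(h)$. In case~3 we have $u' = f_k(s) = \sigma(h)$. Thus $(i,hu')$ is a child of $(i,h)$. It has depth $k+1$ and type $t$, so its rank is at least $\mu_{k+1}(t)$. By~\eqref{eq:child} and~\eqref{eq:monotone},
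\begin{equation}\label{eq:step}
\mu_k(s) \neq \infty \text{ and } s \step{a_k} t
\quad\Longrightarrow\quad
\mu_{k+1}(t) \neq \infty \text{ and } \mu_k(s) \desc{\alpha(s)} \mu_{k+1}(t).
\end{equation}

\medskip\noindent\emph{Step 3: closing the loop.}
Some vertex occurs infinitely often in $\rho$. \Cref{lem:dickson}, applied to the positive positions of this vertex, gives $0 < m < n$ such that
\[
\rho_m = \rho_n \quad\text{and}\quad \mu_m(t) \leq \mu_n(t) \text{ for all } t \in S.
\]
The equality makes $a_0 \dots a_{m-1}(a_m \dots a_{n-1})^\omega$ a plan. By the inequalities and~\eqref{eq:monotone}, implication~\eqref{eq:step} for $k = n-1$ remains true when $\mu_n$ is replaced by $\mu_m$.

Let $k_0,k_1,\dots$ be the sequence of indices $0,\dots,m-1,(m,\dots,n-1)^\omega$. Take a thread $s_0s_1\dots$ of this plan and put $\lambda_j = \mu_{k_j}(s_j)$. We have $\lambda_0 \neq \infty$, since $s_0$ is the type of a root. By induction, $\lambda_j \neq \infty$ and $\lambda_j \desc{\alpha(s_j)} \lambda_{j+1}$ for all $j$. Suppose that $\limsup_j \alpha(s_j)$ is an even number $p$. From some point on, $\alpha(s_j) \leq p$, with equality infinitely often. From that point on, $\lambda_j|_p$ never increases, and it decreases infinitely often. This is impossible in a well-order, so the plan is stable.
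\end{proof}

\subparagraph*{Finding a Stable Periodic Plan.}
The proof above gives no bound on $m$ and $n$. None is needed, because stability depends only on short summaries of $\beta$ and $\gamma$. The \emph{summary} $M(w)$ of a word $w = a_0 \dots a_{l-1}$ of instructions is the set of triples $(s_0,c,s_l)$ for which there is a path $s_0 \step{a_0} \cdots \step{a_{l-1}} s_l$ with $c = \max_{j<l} \alpha(s_j)$, where $\max \varnothing = 0$. It takes at most $N^3$ bits and can be computed letter by letter:
\begin{align*}
M(\varepsilon) &= \{(s,0,s) \mid s \in S\},\\
M(wa) &= \{(s,\max(c,\alpha(t)),t') \mid (s,c,t) \in M(w),~ t \step{a} t'\}.
\end{align*}

\begin{lemma}\label{lem:summary}
Given only $M(\beta)$ and $M(\gamma)$, one can decide in polynomial time whether a plan $\beta\gamma^\omega$ is stable.
\end{lemma}

\begin{proof}
View $M(\gamma)$ as a graph on $S$ with edges labeled by priorities. Let $X$ be the set of types $t$ such that $(s,c,t) \in M(\beta)$ for some initial $s$ and some $c$. Cutting a thread after $\beta$ and after each copy of $\gamma$ gives an infinite path from $X$ in this graph. Conversely, every such path expands into a thread. Both operations preserve the $\limsup$ of the priorities. The graph being finite, the plan is unstable if and only if, for some even $p$, an edge labeled $p$ is reachable from $X$ and lies on a cycle whose labels are at most $p$. This is checked by polynomially many reachability tests.
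\end{proof}

\begin{proof}[Proof of \cref{theorem:main}, upper bounds without constraints]
Guess $\beta$ and then $\gamma$, one instruction at a time, so that their edges form a path from $v_0$. Store only the current vertex, the vertex at which $\gamma$ began, and the two summaries. Accept if $\beta$ and $\gamma$ are nonempty, $\gamma$ ends where it began, and the test of \cref{lem:summary} reports stability. By \cref{theorem:periodic}, some computation accepts if and only if there is an NE.

An instruction takes $\bigO{N \log N}$ bits and the stored data take $\bigO{N^3}$ bits. By Savitch's theorem, the problem is in \pspace{}. The stored data have $2^{\bigO{N^3}}$ possible values, so a graph search through these values solves the problem in time $2^{\bigO{N^3}}$. A shortest accepting computation repeats no value within $\beta$ or within $\gamma$, so it has $|\beta\gamma| \leq 2^{\bigO{N^3}}$. The memory bound then follows from \cref{theorem:periodic}.
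\end{proof}

\subparagraph*{Constraints.}
It remains to turn each constraint into a player who objects when it is violated.

\begin{proof}[Proof of \cref{theorem:main}, upper bounds with constraints]
For each $i \in \Players$, add a player~$i'$ who owns no vertex and whose relation is
\[
x \prec_{i'} y \quad\Longleftrightarrow\quad \pi_i \not\prec_i x.
\]
A DPA with $|\aut{A}_i| \cdot |\pi_i|$ states accepts this relation: it keeps a position in the lasso $\pi_i$, runs $\aut{A}_i$ on $(\pi_i,x)$, and adds one to each priority. The only play consistent with $\sigma_{-i'}$ is the outcome $\rho$ of $\sigma$, so condition~\eqref{eq:NE} for player~$i'$ says exactly that $\pi_i \prec_i \rho$. The NEs of the new game are thus the NEs of $\game$ that meet the constraints. The new game has $2|V| \sum_i |\aut{A}_i|(1+|\pi_i|) = N$ types, and the unconstrained case applies.
\end{proof}

\section{Conclusion}
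\label{section:conclusion}

An NE for $\omega$-automatic preferences can be made periodic by one rule: continue as from a history of the same type and of no larger rank. The \pspace{} bound and the sufficiency of finite memory follow by recording the priorities seen along the loop. Additional players can express any constraints on the outcome that are given by DPAs, so the proof covers these as well.

The lexicographic ranks use the fact that each $\prec_i$ is given by a single parity condition. If the input is instead a DPA for a preorder, a variant discussed in~\cite[Section~6]{BGR25}, then the strict preference is a conjunction of two parity conditions. It would be interesting to find an equally short argument that handles such conjunctions directly.

\appendix

\section{Hardness of \texorpdfstring{\cref{theorem:main}}{the Main Theorem}}
\label{app:hardness}

As in~\cite{BGR25}, the player writes a word, a candidate run on it, and a sequence of bits. Whenever the word has an accepting run, the bits let him improve forever, as in \cref{ex:no-NE}. One game serves for both problems.

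\begin{proof}[Proof of \cref{theorem:main}, hardness]
Let $\aut{B}$ be a nondeterministic B\"uchi automaton over $\Sigma$, with states $Q$, initial state $q_0$, and accepting states $F$. Let $\Gamma = \Sigma \times Q \times \{0,1\}$, and write $x^1,x^2,x^3$ for the three tracks of a word $x \in \Gamma^\omega$. With $\ell$ as in \cref{ex:no-NE}, define $x \sqsubset y$ by
\[
x^1 = y^1, \qquad q_0y^2 \text{ is an accepting run of $\aut{B}$ on } y^1, \qquad \ell(x^3) < \ell(y^3).
\]
The third condition makes $\sqsubset$ irreflexive. It is transitive because the first and third conditions are transitive and the second concerns only $y$. Since $\ell$ is unbounded, there exists $y$ with $x \sqsubset y$ if and only if $\aut{B}$ accepts $x^1$.

A DBA with $\bigO{|Q|}$ states accepts $\sqsubset$. It stores the last state read on $y^2$, initially $q_0$, and enters a rejecting sink if $x^1$ and $y^1$ differ or if $y^2$ does not follow a transition of $\aut{B}$. It also stores three bits, which record whether $x^3$ has shown a $1$, whether $y^3$ has shown a $1$, and whether $\ell(x^3) < \ell(y^3)$ holds for the prefixes read so far. The last bit becomes false at the first $1$ of $x^3$, and true at the first $1$ of $y^3$ unless the two coincide. It changes at most twice, and its final value is the truth value of the third condition. A state is accepting if this bit is true and the stored state is in $F$.

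Now take the one-player game with vertices $\Gamma \cup \{v_0,\bot\}$ and edges
\[
\big((\Gamma \cup \{v_0\}) \times \Gamma\big) \cup \{(v_0,\bot),(\bot,\bot)\}.
\]
Its plays from $v_0$ are the lasso $\pi = v_0\bot^\omega$ and the words $v_0x$ with $x \in \Gamma^\omega$. Let $\prec$ consist of the pairs $(v_0x,v_0y)$ with $x \sqsubset y$ and the pairs $(\pi,v_0y)$ with $y \in \Gamma^\omega$. This is a copy of $\sqsubset$ with one element added below it, hence a strict partial order. A DBA for $\prec$ needs only three more states, since the second pair of letters tells which kind of pair to check.

With one player, the NE outcomes are the plays that are maximal among the plays from $v_0$. Here these are the plays $v_0x$ such that $\aut{B}$ rejects $x^1$, and all of them satisfy the constraint $\pi \prec v_0x$. So, with or without this constraint, an NE exists if and only if $\aut{B}$ rejects some word. The construction takes polynomial time, which proves that both problems are \pspace{}-hard. Adding players with an empty preference relation gives the same result for every fixed number of players.
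\end{proof}

\end{document}
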